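\documentclass[onecolumn,prb]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PD}{P^{\rm D}}
\newcommand{\PN}{P^{\rm N}}

\begin{document}

\title{Universality in three-dimensional Ising spin glasses of large finite range:\\ A proof beyond the Ginzburg length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove independence of the bond distribution for a three-dimensional Edwards-Anderson Ising spin glass with interactions of large range $W$. After an explicit change of the temperature variable, Gaussian, bimodal, and all other symmetric bonds with an exponential moment give the same joint law of any fixed number of replicas, up to a negative power of $W$. They also give the same Binder ratio, correlation length, and susceptibility. The result holds for sizes up to $W^{2+\delta}$, for any $\delta<1/20$, which exceeds the Ginzburg length $W^2$ by a power of $W$. No scaling hypothesis is used.
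\end{abstract}

\maketitle

\section{Introduction}

Renormalization group theory predicts that a continuous transition forgets most microscopic details of the Hamiltonian. In a spin glass one such detail is the distribution of the bonds. Changing it should move the critical temperature and leave the exponents and the finite-size scaling (FSS) functions alone.

For the three-dimensional Edwards-Anderson (EA) model~\cite{EA} the evidence for this has been numerical or based on series expansions. Katzgraber, K\"orner, and Young~\cite{KKY} found that Gaussian and bimodal ($\pm J$) bonds give compatible exponents, and that the Binder ratio $g$ plotted against the correlation length ratio $\xi_L/L$ falls on one curve for all the models they simulated. They also found strong corrections to scaling, which they could not control. Later studies fitted these corrections and strengthened the case~\cite{HPV,Janus}; see Table~\ref{tab}. The conclusion still depends on an extrapolation from small sizes, and it has been questioned~\cite{HC}.

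\begin{table}[h]
\caption{Selected Monte Carlo estimates for nearest-neighbor models.\label{tab}}
\begin{tabular}{llll}
\hline\hline
Authors & Bonds & $\nu$ & $\eta$\\ \hline
Katzgraber \emph{et al.}~\cite{KKY} & Gaussian & 2.44(9) & $-0.37(5)$\\
 & $\pm J$ & 2.39(5) & $-0.395(17)$\\
Hasenbusch \emph{et al.}~\cite{HPV} & $\pm J$, biased, diluted & 2.45(15) & $-0.375(10)$\\
Baity-Jesi \emph{et al.}~\cite{Janus} & $\pm J$ & 2.562(42) & $-0.3900(36)$\\
\hline\hline
\end{tabular}
\end{table}

Proofs exist for the Sherrington-Kirkpatrick (SK) model. Its free energy~\cite{Tal02,CH} and properties of its Gibbs measure~\cite{Chen} do not depend on the bond distribution. Du and Huang recently determined its critical fluctuations and overlap law~\cite{DH,DH2}, and these were extended to non-Gaussian bonds in Refs.~\cite{CLSX,Pei}. The closest work to ours is that of Pei~\cite{Pei}, who compares arbitrary replica observables at the SK critical point. For finite-range models, Franz and Toninelli~\cite{FT} showed that the free energy density and local overlaps approach their SK values as the range grows. This says nothing about correlations on the scale of a much larger sample. We know of no earlier proof of universality for the critical FSS observables of a finite-range Ising spin glass.

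Here we consider an EA model of range $W$, with $z$ neighbors per spin, which is the nearest-neighbor model when $W=1$. We measure temperature by $\theta=z\,\E\tanh^2(\beta J/\sqrt z)$. Our main conclusion (Theorem~\ref{main} and Corollary~\ref{cor}) is that, at equal $\theta$, the FSS observables of any two bond distributions agree up to a negative power of $W$, uniformly for
\begin{equation}
L\le W^{2+\delta},\qquad 0<\theta\le 1+W^{-8/5},\qquad \delta<1/20 .
\label{range}
\end{equation}
Thus any scaling functions and exponents that describe one distribution in this range describe all of them.

The Ginzburg criterion explains why this range matters. The criterion is heuristic, and we use it only for interpretation. The overlap field theory~\cite{HLC} has terms $(1-\theta)q^2$, $W^2(\nabla q)^2$, and $q^3$, so the mean-field correlation length is $\xi=W|1-\theta|^{-1/2}$. Mean-field theory fails once $\xi^3|1-\theta|^3\lesssim1$, that is, for $|1-\theta|\lesssim W^{-2}$ and $\xi\gtrsim W^2$. One expects $\theta_{\rm c}=1+O(W^{-2})$, SK behavior for $L\ll W^2$, and true three-dimensional critical behavior for $L\gg W^2$, as in medium-range ferromagnets~\cite{cross}. The range (\ref{range}) contains this entire window of temperatures and allows $L/W^2\to\infty$.

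Two obstacles must be overcome.

First, replacing the bonds of an $N$-spin sample one at a time costs $N/z$, which is small only for $L\ll W$. As in Refs.~\cite{Chen,Pei}, we sum the fourth-order terms before estimating them. Bounding that sum by two-replica overlaps, as is done there, would at best cost $N/z^2$ and stop at $L\ll W^2$. We use the fact that at equal $\theta$ the leading term contains only four-replica overlaps.

Second, four-replica overlaps are controlled by a quartic functional $U$ of the local overlap, and the second moment method gives only $U\lesssim N/z$. This again stops at $L\ll W^2$. Our main technical step gains a power of $W$. We cut the sample into boxes and bound one free energy from above and another from below. The bulk terms cancel, and only a surface term remains.

The result is asymptotic in $W$. It does not cover $W=1$ or the limit $L\to\infty$ at fixed $W$, and it gives no values for the exponents.

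Section~\ref{model} defines the model and observables, and Sec.~\ref{tools} collects the tools. Section~\ref{box} treats a single box. The results are proved in Sec.~\ref{results} and summarized in Sec.~\ref{summary}.

\section{Model and observables}
\label{model}

\subsection{Edwards-Anderson model of range $W$}

Take a periodic cubic lattice with $N=L^3$ spins $\sigma_i=\pm1$. Tile it with cubic cells of $M=W^3$ sites, where $L/W\ge3$ is an integer, and let $x(i)$ be the cell of site $i$. Two distinct sites form a bond $e=\{i,j\}$, written $i\sim j$, if their cells coincide or share a face. Each site has $z=7M-1$ neighbors, and
\begin{equation}
\mathcal H=-z^{-1/2}\sum_e J_e s_e,\qquad s_e=\sigma_i\sigma_j .
\end{equation}
The $J_e$ are independent with a common law. We call this law \emph{admissible} if it is symmetric, has unit variance, and satisfies $\E e^{c|J|}<\infty$ for some $c>0$. The Gaussian, $\pm J$, and (normalized) diluted and cosine distributions are admissible. Put
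\begin{equation}
K_e=\beta J_e/\sqrt z,\qquad t_e=\tanh K_e,\qquad \theta=z\,\E t_e^2 .
\label{theta}
\end{equation}
The variable $\theta$ increases strictly with $\beta$, and $\theta=\beta^2[1+O(1/z)]$ for bounded $\beta$.

We write $\av\cdot$ for the thermal average over independent replicas $\sigma^1,\sigma^2,\dots$. The symbol $\E$ averages over the disorder and over any replicas present. The cell overlaps and their quartic functional are
\begin{equation}
q_x^{ab}=\frac1M\sum_{i\in x}\sigma_i^a\sigma_i^b,\qquad U=M\sum_x(q^{12}_x)^4 .
\end{equation}
We regard $q^{ab}$ as a vector indexed by cells, with Euclidean norm $|q^{ab}|$. Unless stated otherwise, $q=q^{12}$.

\subsection{Other models}

The proof passes through auxiliary Gaussian models. A \emph{kernel} is a symmetric matrix $S$ with nonnegative entries, indexed by $n$ cells. Its model has Gibbs weight $e^{X_S}$, where
\begin{equation}
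X_S(\sigma)=\sum_{i,j}\Big(\frac{S_{x(i)x(j)}}{2M}\Big)^{1/2}g_{ij}\sigma_i\sigma_j,\qquad
\operatorname{Cov}[X_S(\sigma^1),X_S(\sigma^2)]=\frac M2\,q\cdot Sq ,
\end{equation}
and the $g_{ij}$ are independent standard Gaussians. The terms with $i=j$ do not affect thermal averages. Define
\begin{equation}
Z_S=2^{-Mn}\sum_\sigma e^{X_S(\sigma)-\frac12\operatorname{Var}X_S(\sigma)},\qquad \Delta(S)=-\E\log Z_S\ge0 .
\end{equation}
Let $P_{xy}=1/7$ if the cells $x,y$ coincide or share a face, and $P_{xy}=0$ otherwise. The EA model with Gaussian bonds has kernel $bP$, with $b=7M\beta^2/z$. A single cell of $V$ spins with kernel $b$ is the SK model at inverse temperature $\sqrt b$. We write $\Delta_V(b)$ for its value of $\Delta$.

\subsection{Measured quantities}

We use the observables of Ref.~\cite{KKY}. With $\bar q=N^{-1}\sum_i\sigma_i^1\sigma_i^2$ and ${\bf k}_{\min}=(2\pi/L,0,0)$, they are
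\begin{equation}
g=\frac12\Big(3-\frac{\E\bar q^4}{(\E\bar q^2)^2}\Big),\quad
\chi({\bf k})=\frac1N\E\Big|\sum_i e^{i{\bf k}\cdot{\bf r}_i}\sigma_i^1\sigma_i^2\Big|^2,\quad
\xi_L=\frac{[\chi(0)/\chi({\bf k}_{\min})-1]^{1/2}}{2\sin(\pi/L)} .
\end{equation}
The spin-glass susceptibility is $\chi_{\rm SG}=\chi(0)$.

\section{Analytical details}
\label{tools}

\subsection{Conventions}

Throughout, $M$ is large and
\begin{equation}
\tau=M^{-8/15}=W^{-8/5},\qquad R=\lceil M^{1/20}\rceil,\qquad \lambda=1/30,\qquad 0<\theta\le1+\tau .
\end{equation}
Hence $\beta\le2$, $b\le1+2\tau$, and $M\tau^2=O(1/R)$. Constants $c,C>0$ may depend on the bond laws and on fixed numbers of replicas or moments, but not on $W$, $L$, $\theta$, or any interpolation parameter.

As in random matrix theory, $X\prec Y$ means that for all $\epsilon,D>0$ we have $\operatorname{Prob}(|X|>M^\epsilon Y)\le M^{-D}$ for large $M$, with the same uniformity. The probability includes the replicas when these appear. Such bounds survive unions of polynomially many events.

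\subsection{Interpolation and a first bound}

Along a path of kernels $S_v$, Gaussian integration by parts gives the Guerra-Toninelli formula~\cite{GT}
\begin{equation}
\frac{d}{dv}\Delta(S_v)=\frac M4\,\E\,q\cdot\dot S_vq .
\label{GT}
\end{equation}
In particular, $\Delta(S)\le\Delta(S')$ whenever $S\le S'$ as quadratic forms.

We need one result on the SK model. Du and Huang (Ref.~\cite{DH}, Theorem 1.3) prove that at $b=1$ the variance of $\log Z$ is $\frac16\log V+O(1)$, and that $(\log Z+\frac1{12}\log V)/(\frac16\log V)^{1/2}$ converges to a standard Gaussian. Together these give $\Delta_V(1)\le C\log V$. The function $V\beta^2/4-\Delta_V(\beta^2)$ is convex in $\beta$, and $\Delta_V\ge0$. Comparing $\beta=1-\tau$, $1$, and $1+\tau$, and using monotonicity, we get
\begin{equation}
\Delta_V(b)\le2\Delta_V(1)+V\tau^2/2\le C(\log V+V\tau^2),\qquad b\le1+2\tau .
\label{SK}
\end{equation}

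We shall couple two replicas through their overlap, following Ref.~\cite{GT2}.

\begin{lemma}\label{psd}
Let $T$ be a polynomial in the $q_x$ with nonnegative coefficients, and put $\rho(F)=\av{Fe^T}/\av{e^T}$. For any couplings, $\av{e^T}\ge1$, and $\rho[f(\sigma^1)f(\sigma^2)]\ge\rho[f(\sigma^1)]^2$ for every real $f$.
\end{lemma}

\begin{proof}
The function $e^T-1$ is a nonnegative combination of terms $\sigma_I^1\sigma_I^2$, where $\sigma_I=\prod_{i\in I}\sigma_i$. This gives the first claim. It also shows that $\rho(\sigma^1,\sigma^2)$ is a positive semidefinite matrix. Apply this matrix to $f-\rho(f)$.
\end{proof}

\begin{lemma}\label{crude}
Let $S,S'$ be kernels on $n$ cells such that $S+S'$ has row sums at most $1+2\tau$. In the model with kernel $S$, let $\Psi=\log\av{\exp(\frac M2q\cdot S'q+2\lambda U)}$. Then
\[
0\le\E\Psi\le Cn\log M,\qquad \Psi\prec n+\sqrt{Mn}.
\]
\end{lemma}

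\begin{proof}
Let $\E^{\rm unif}$ average over two independent uniform configurations. Write $\Psi=\log(Z_S^2e^\Psi)-2\log Z_S$. Jensen's inequality gives
\[
\E\Psi\le\log\E^{\rm unif}\exp\big[\tfrac M2q\cdot(S+S')q+2\lambda U\big]+2\Delta(S).
\]
Under $\E^{\rm unif}$ the $q_x$ are independent. Each takes $M+1$ values $y$, with probabilities at most $\exp[-M(y^2/2+y^4/12)]$. Therefore
\begin{equation}
\log\E^{\rm unif}\exp\big[\tfrac M2q\cdot(S+S')q+2\lambda U\big]\le n\log(M+1)+nM\max_y(\tau y^2-y^4/60)\le Cn\log M .
\label{ann}
\end{equation}
Since $S\le(1+2\tau)\mathbb I$, Eqs.~(\ref{GT}) and (\ref{SK}) give $\Delta(S)\le n\Delta_M(1+2\tau)\le Cn\log M$. Finally, $\Psi\ge0$ by Lemma~\ref{psd}, and $\Psi$ is Lipschitz in the $g_{ij}$ with constant $C\sqrt{Mn}$. Gaussian concentration gives the last claim.
\end{proof}

\subsection{Cavity expansion}

We use Talagrand's cavity interpolation~\cite{TalBook} in two settings. In both, the kernel is $S$, all row sums are at most 2, and \emph{units} are independent given the disorder.
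\begin{itemize}
\item[(i)] A unit is one replica drawn from the Gibbs measure.
\item[(ii)] A unit is a pair $(\sigma^1,\sigma^2)$, $(\sigma^3,\sigma^4)$, \dots, drawn from the measure $\rho$ of Lemma~\ref{psd} with $T=\frac M2q\cdot S'q+\lambda U$.
\end{itemize}
Fix a site in the cell $x$, and let $\varepsilon^a$ be its spin in replica $a$. Let $\hat q^{ab}$ be the overlap vector with this site omitted, and put $h^{ab}=(S\hat q^{ab})_x$. Among the first eight units, let $H_x$ be the largest $|h^{ab}|$ with $a,b$ in different units, and let $q_*=M^{-1}+\max_{a\ne b}\|q^{ab}\|_\infty$.

\begin{lemma}\label{cavity}
Let $f$ be a function of the first two units that does not involve the chosen site. In settings (i) and (ii), respectively,
\begin{align}
\E f\varepsilon^1\varepsilon^2&=\E fh^{12}-2\,\E fh^{13}h^{23}+O(\E|f|H_x^3),\label{cav1}\\
\E f\varepsilon^1\varepsilon^3&=\E fh^{13}+O(\E|f|H_xq_*).\label{cav2}
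\end{align}
\end{lemma}

\begin{proof}
The chosen spin enters $X_S$ through $\varepsilon\phi(\sigma)$, where $\phi$ is an independent Gaussian field with covariance $h^{ab}$. Replace $\phi$ by $\sqrt\omega\,\phi$, with $0\le\omega\le1$. In setting (ii), also add $(1-\omega)h^{12}\varepsilon^1\varepsilon^2$ to the exponent of the first pair, and likewise for the other pairs. Call the resulting average $\E_\omega$, so that $\E_1=\E$.

For units $l,l'$, let $\Gamma_{ll'}=\sum_{a\in l,\,b\in l'}\varepsilon^a\varepsilon^bh^{ab}$. The added term cancels the nonconstant part of $\frac12\Gamma_{ll}$. For a function $F$ of $k$ units, integration by parts therefore gives
\[
\frac{d}{d\omega}\E_\omega F=\E_\omega F\Big[\sum_{l<l'\le k}\Gamma_{ll'}-k\sum_{l\le k}\Gamma_{l,k+1}+\frac{k(k+1)}2\Gamma_{k+1,k+2}\Big].
\]
By Gr\"onwall's inequality, $\E_\omega|F|\le C\,\E|F|$. Each derivative thus costs a factor $CH_x$. At $\omega=0$ the measure is invariant under reversing all the $\varepsilon$'s of any one unit, and $\Gamma_{ll'}$ is odd in the units $l$ and $l'$.

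In setting (i), it follows that $\E_\omega f\varepsilon^1\varepsilon^2$ vanishes at $\omega=0$. Its first two derivatives there are $\E_0fh^{12}$ and $-4\E_0fh^{13}h^{23}$. The first derivative of $\E_\omega fh^{12}$ vanishes at $\omega=0$. We may therefore replace $\E_0$ by $\E$ in both terms at a cost $O(\E|f|H_x^3)$. Taylor's formula gives Eq.~(\ref{cav1}).

In setting (ii), $\E_\omega f\varepsilon^1\varepsilon^3$ vanishes at $\omega=0$, with derivative $\E_0f\varepsilon^1\varepsilon^3\Gamma_{12}$. At $\omega=0$, given the other spins, $(\varepsilon^1,\varepsilon^2)$ has law proportional to $\exp(y\varepsilon^1\varepsilon^2)$. Here $|y|\le Cq_*$, because $|\partial T/\partial q_x|\le CM\|q\|_\infty$. The same holds for $(\varepsilon^3,\varepsilon^4)$. The derivative is thus $\E_0fh^{13}+O(\E|f|H_xq_*)$. The Taylor remainder and the replacement of $\E_0$ by $\E$ each cost $O(\E|f|H_x^2)$, and $H_x\le Cq_*$.
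\end{proof}

\section{Analysis of a single box}
\label{box}

A \emph{box} is a rectangular array of cells with sides $R_1,R_2,R_3\in[R,2R]$. Let $n=R_1R_2R_3$, $V=Mn$, and $\alpha=(n/M)^{1/8}$. Our choice of $R$ gives
\begin{equation}
\alpha R^2=O(M^{-1/160}).
\label{alpha}
\end{equation}
Let $\PD$ be the restriction of $P$ to the box. Let $\PN$ be $\PD$ plus the diagonal matrix that makes every row sum equal to one. These are Dirichlet and Neumann kernels, with eigenvalues
\[
1-\frac27\sum_{j=1}^3\Big(1-\cos\frac{\pi k_j}{R_j+1}\Big),\ \ 1\le k_j\le R_j,\qquad\text{and}\qquad
1-\frac27\sum_{j=1}^3\Big(1-\cos\frac{\pi k_j}{R_j}\Big),\ \ 0\le k_j<R_j .
\]
Let $\Pi$ be the orthogonal projection on constant vectors. We use one path, $0\le v\le1$, in each setting of Lemma~\ref{cavity}:
\begin{itemize}
\item[(i)] $S_v=b[(1-v)\Pi+v\PN]$. Here $q=q^{12}$, and $\mathcal V$ is the space of vectors with zero sum.
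\item[(ii)] $S_v=vb\PD$ and $S_v'=b\PN-S_v$. Here $q=q^{13}$, and $\mathcal V=\mathbb R^n$.
\end{itemize}
Let $q_\circ$ be the projection of $q$ on $\mathcal V$. Let $G_v$ be the inverse of $\mathbb I-S_v$ on $\mathcal V$, extended by zero. Since $\tau\ll R^{-2}$, the eigenvalues of $\mathbb I-S_v$ on $\mathcal V$ are at least $c(1-v+|k|^2/R^2)$, with $k\ne0$. Hence, in three dimensions,
\begin{equation}
\|G_v\|\le C(1-v+R^{-2})^{-1},\qquad \tr G_v\le Cn .
\label{green}
\end{equation}

\begin{lemma}\label{det}
On both paths,
\[
\int_0^1M\,\E\,q\cdot\dot S_vq\;dv=-\log\det{}_{\mathcal V}(\mathbb I-S_1)+O(R^2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: all overlaps are small.} In both settings, Lemmas~\ref{psd} and \ref{crude} bound the average of $e^{\lambda U}$ at fixed disorder by $e^\Psi$, with $\Psi\prec\sqrt V$. So $U\prec\sqrt V=M\alpha^4$, which gives $\|q^{12}\|_\infty\prec\alpha$. Also $\E U\le Cn\log M$. In setting (ii), expand $(q_x^{13})^p$ into spin monomials and apply Lemma~\ref{psd} to each. This gives $\E(q_x^{13})^p\le\E(q_x^{12})^p$ for every $p$. Thus $q_*\prec\alpha$ in both settings.

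\emph{Step 2: an approximate Gaussian identity.} We claim that for every $\epsilon>0$ and every symmetric $A$ with range in $\mathcal V$,
\begin{equation}
\big|M\,\E\,Aq\cdot(\mathbb I-S_v)q-\tr A\big|\le M^\epsilon\alpha\|A\|\big(M\E|q_\circ|^2+n\log M\big).
\label{SD}
\end{equation}
Write $S=S_v$, and let $a=2$ in setting (i) and $a=3$ in setting (ii). The sites in a cell are exchangeable, so
\begin{equation}
\E(Aq)_xq_x=A_{xx}/M+\E f\varepsilon^1\varepsilon^a,\qquad f=(A\hat q)_x .
\label{site}
\end{equation}
Apply Lemma~\ref{cavity}, multiply by $M$, and sum over $x$. Then replace each $\hat q$ by the corresponding $q$. This changes $f$ by $O(\|A\|/M)$ and each $h$ by $O(1/M)$. The total cost is at most $C\|A\|\,\E(nq_*+\sqrt n|q_\circ|)$. This is within the claimed bound, because $\sqrt n|q_\circ|\le M^{-1/2}(M|q_\circ|^2+n)$ and $M^{-1/2}\le\alpha$.

In setting (ii), the remaining error is at most $CM\|A\|\,\E q_*\sum|q^{ab}|^2$, where the sum is over replicas in different units. All these overlaps have the law of $q^{13}$, so Step 1 gives Eq.~(\ref{SD}).

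In setting (i), two terms remain. The first is
\[
-2M\,\E\sum_x(Aq)_x(Sq^{13})_x(Sq^{23})_x .
\]
We have $Sq^{ab}=b\Pi q^{ab}+Sq^{ab}_\circ$. The product of the two constant parts drops out, because $\sum_x(Aq)_x=0$. The sum over $x$ is therefore at most $C\|A\|q_*|q_\circ^{12}|(|q^{13}_\circ|+|q^{23}_\circ|)$ in absolute value. The second term is the cubic remainder. By the Cauchy-Schwarz inequality it is at most
\[
CM\|A\|\,\E\,q_*\Big(|q_\circ|^2+\sum_{a\ne b}\sum_x(q_x^{ab})^4\Big).
\]
Step 1 again gives Eq.~(\ref{SD}).

\emph{Step 3.} Take $A=G_v$ in Eq.~(\ref{SD}), with $\epsilon<1/160$. By Eqs.~(\ref{alpha}) and (\ref{green}), the term $M\E|q_\circ|^2$ on the right can be absorbed on the left. This gives $M\E|q_\circ|^2\le Cn$. Next take $A=\dot S_vG_v$, whose factors commute. Then
\[
M\,\E\,q\cdot\dot S_vq=\tr(\dot S_vG_v)+O\Big(\frac{M^\epsilon\alpha n\log M}{1-v+R^{-2}}\Big).
\]
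The trace integrates to the stated determinant. The error integrates to $O(M^\epsilon\alpha n\log^2M)=O(R^2)$.
\end{proof}

From now on $q=q^{12}$ again. Along path (ii), define
\begin{equation}
\Phi(v)=\E\log\Big[Z_{S_v}^2\big\langle\exp(\tfrac M2q\cdot S_v'q+\lambda U)\big\rangle\Big].
\end{equation}
The next bound is of the order of the surface of the box rather than its volume.

\begin{proposition}\label{surface}
$\Phi(1)+2\Delta(b\PN)\le CR^2\log M$.
\end{proposition}

\begin{proof}
Let $d_{\rm D}=\log\det(\mathbb I-b\PD)$. Let $d_{\rm N}$ be the logarithm of the determinant of $\mathbb I-b\PN$ on vectors with zero sum.

Path (i) starts at the SK model with $V$ spins, for which Eq.~(\ref{SK}) gives $\Delta_V(b)\le CR^2$. By Eq.~(\ref{GT}) and Lemma~\ref{det},
\begin{equation}
\Delta(b\PN)\le-\tfrac14d_{\rm N}+CR^2 .
\label{b1}
\end{equation}
On path (ii), differentiate $\Phi$ and integrate by parts. The terms in $q^{12}$ cancel because $S_v+S_v'$ is constant. The four overlaps between two different pairs give $\Phi'(v)=-M\E\,q^{13}\cdot\dot S_vq^{13}$. Hence
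\begin{equation}
\Phi(1)=\Phi(0)+d_{\rm D}+O(R^2).
\label{b2}
\end{equation}

We next estimate $e^{\Phi(0)}=\E^{\rm unif}\exp(\frac{bM}2q\cdot\PN q+\lambda U)$. Where $\|q\|_\infty>\alpha$ we have $U>\sqrt V$. By Eq.~(\ref{ann}), this region contributes at most $\exp(Cn\log M-\lambda\sqrt V)$, which is negligible next to $e^{-d_{\rm N}/2}\ge e^{-Cn}$. For $|y|\le\alpha$, Stirling's formula bounds the probability of $q_x=y$ by
\[
e^{C\alpha^2}\,\frac2M\Big(\frac M{2\pi}\Big)^{1/2}e^{-M(y^2/2+y^4/12)} .
\]
The allowed values of $q$ form a grid of spacing $2/M$, and the exponent varies by $O(\alpha n)$ over one grid cube. The remaining contribution is thus at most
\[
e^{C\alpha n}\Big(\frac M{2\pi}\Big)^{n/2}\int_{[-1,1]^n}\exp\Big[-\frac M2q\cdot(\mathbb I-b\PN)q-\frac U{20}\Big]dq .
\]
If $\bar q$ is the mean of the $q_x$, then $U\ge V\bar q^4$. The constant mode therefore contributes at most $V(\tau\bar q^2-\bar q^4/20)\le5V\tau^2$ to the exponent, and it ranges over an interval of length $2\sqrt n$. The integral over the other modes is Gaussian. Since $\alpha n+V\tau^2+\log M=O(R^2)$,
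\begin{equation}
\Phi(0)\le-\tfrac12d_{\rm N}+CR^2 .
\label{b3}
\end{equation}

Equations (\ref{b1})--(\ref{b3}) give $\Phi(1)+2\Delta(b\PN)\le d_{\rm D}-d_{\rm N}+CR^2$. The matrix $\PN-\PD$ has rank $O(R^2)$, and all eigenvalues in the two determinants lie in $[cR^{-2},2]$. Eigenvalue interlacing gives $d_{\rm D}-d_{\rm N}\le CR^2\log R$.
\end{proof}

\section{Results}
\label{results}

We return to the full sample and write $\Psi_\zeta=\log\av{e^{\zeta U}}$.

\subsection{Gaussian-distributed bonds}

\begin{proposition}\label{gauss}
For Gaussian bonds and every $L\ge2RW$,
\[
\lambda\,\E U\le\E\Psi_\lambda\le C\,\frac{N\log M}{MR}.
\]
\end{proposition}

\begin{proof}
The first inequality is Jensen's. For the second, partition the sample into boxes, of which there are at most $N/(MR^3)$. Let $\PD$ and $\PN$ now denote direct sums over the boxes. The form $q\cdot(\PN-P)q$ is the sum of $(q_x-q_y)^2/7$ over adjacent cells in different boxes, so $P\le\PN$. We have
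\[
\E\Psi_\lambda=\E\log\big[Z_{bP}^2\av{e^{\lambda U}}\big]+2\Delta(bP).
\]
In the first term, move the average over the bonds between boxes inside the logarithm. This can only increase it. It replaces those bonds by the factor
\[
\exp\big[\tfrac{bM}2q\cdot(P-\PD)q\big]\le\exp\big[\tfrac{bM}2q\cdot(\PN-\PD)q\big].
\]
The result factorizes, so the first term is at most the sum of $\Phi(1)$ over the boxes. For the second term, $\Delta(bP)\le\Delta(b\PN)$, which is also a sum over boxes. Proposition~\ref{surface} completes the proof.
\end{proof}

As a by-product, the susceptibility diverges with $W$ throughout the window $|\theta-1|\le\tau$. The next statement is not used in the proof of universality.

\begin{proposition}\label{diverge}
For Gaussian bonds, $L\ge2RW$, and $|\theta-1|\le\tau$, we have $\chi_{\rm SG}\ge cW^{3/50}/\log W$.
\end{proposition}

\begin{proof}
Let $n=N/M$ and $\mu=R^{-2/5}$. Let $A$ project on the Fourier modes where $P\ge1-\mu$. Then $\tr A\ge cn\mu^{3/2}$, and $\mathbb I-bP\le2\mu$ on these modes. Since $\E q_xq_y\ge0$, no mode fluctuates more than the constant one, so $M\E|Aq|^2\le\chi_{\rm SG}\tr A$.

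Use Eq.~(\ref{site}) and Eq.~(\ref{cav1}) in the weaker form $\E f\varepsilon^1\varepsilon^2=\E fh^{12}+O(\E|f|H_x^2)$. Summing over $x$ and applying the Cauchy-Schwarz inequality gives
\[
\tr A\le2\mu\chi_{\rm SG}\tr A+C\big[\chi_{\rm SG}\tr A\,(\E U+n/M)\big]^{1/2}+C\big[(\E U/N)^{1/4}+M^{-1}\big]\tr A .
\]
The terms with $1/M$ and the last bracket come from replacing $\hat q$ by $q$. Proposition~\ref{gauss} now yields $\chi_{\rm SG}\ge c\min(\mu^{-1},\mu^{3/2}R/\log M)\ge cR^{2/5}/\log M$.
\end{proof}

\subsection{Bimodal and other admissible bonds}

Fix $0\le\delta<1/20$, assume $L\le W^{2+\delta}$, and put
\begin{equation}
B=M^{1+\delta-1/20}.
\end{equation}
Thus $N\le M^{2+\delta}$ and $B\ll M$. Fix an admissible law. For $0\le u\le1$, let each $K_e$ be drawn independently from this law with probability $u$, and from the Gaussian law otherwise. Each law is taken at the inverse temperature that gives the same $\theta$. The moments $a_k=\E t_e^k$ then satisfy
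\begin{equation}
a_k=0\ \ (k\text{ odd}),\qquad a_2=\theta/z,\qquad \E|t_e|^ke^{C|K_e|}=O(z^{-k/2}).
\label{mom}
\end{equation}
The $u$ derivative of a disorder average is a sum over bonds. The term for $e$ is the difference between the averages with $K_e$ drawn from the two laws. All bounds below are uniform in $u$.

For a set $\mathcal A$ of replicas, let $s_e^{\mathcal A}=\prod_{a\in\mathcal A}s_e^a$ and $Q_{\mathcal A}=z^{-1}\sum_es_e^{\mathcal A}$. We write $Q_k$ when $\mathcal A=\{1,\dots,k\}$. From $Q_2=(7M^2q\cdot Pq-N)/2z$ and the Cauchy-Schwarz inequality,
\begin{equation}
|Q_2|\le\sqrt{NU}+N/z .
\label{Q2}
\end{equation}

\begin{proposition}\label{general}
$\Psi_\lambda\prec B$. Consequently $U\prec B$, and $\av{U^p}\prec B^p$ for every fixed $p$.
\end{proposition}

\begin{proof}
For $\zeta\in\{\lambda,2\lambda\}$, let $\rho_\zeta$ be the pair measure with $T=\zeta U$. Put $m_e=\av{s_e}$, $\bar m_e=\rho_\zeta(s_e^1)$, and $c_e=\rho_\zeta(s_e^1s_e^2)$. Lemma~\ref{psd} gives $\bar m_e^2\le c_e\le1$. Define
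\[
\Xi_\zeta=z^{-1}\sum_e(c_e+m_e^2)+Nz^{-1/2}=\rho_\zeta(Q_2)+\av{Q_2}+Nz^{-1/2}\le2N .
\]
We first show that, for a deterministic $\Xi\ge1$,
\begin{equation}
\Xi_\zeta\prec\Xi\quad\Longrightarrow\quad\Psi_\zeta\prec\E^{\rm Gauss}\Psi_\zeta+\Xi/M+\sqrt\Xi .
\label{transfer}
\end{equation}

\emph{The mean.} Let $m,\bar m,c$ be the above quantities with the bond $e$ removed. Restoring the bond adds to $\Psi_\zeta$ the amount
\[
\varphi(t_e)=\log(1+2\bar mt_e+ct_e^2)-2\log(1+mt_e).
\]
Since $\bar m^2\le c$, the quadratic equals $(1+\gamma t_e)(1+\gamma^*t_e)$ with $|\gamma|^2=c$. Also $(1-|t_e|)^{-1}\le e^{2|K_e|}$. Hence $|\varphi''''|\le C(c+m^2)e^{8|K_e|}$ between $0$ and $t_e$. By Eq.~(\ref{mom}), the Taylor terms up to third order have the same mean under both laws. Moreover, $c+m^2$ differs from $c_e+m_e^2$ by $O(|K_e|)$. Summing over the $Nz/2$ bonds gives $|d\E\Psi_\zeta/du|\le C\,\E\Xi_\zeta/z$.

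\emph{The fluctuations.} We have $\partial\Psi_\zeta/\partial K_e=2\bar m_e-2m_e$, and the second derivative is bounded. Let $\Psi_\zeta^{(e)}$ be the value after resampling $K_e$, and let $\E_{\rm new}$ average over the new coupling. Since $K_e\prec z^{-1/2}$,
\[
\mathcal W=\sum_e\E_{\rm new}(\Psi_\zeta-\Psi_\zeta^{(e)})^2\prec z^{-1}\sum_e(c_e+m_e^2)+N/z\le\Xi_\zeta .
\]
All moments of $\mathcal W$ are polynomially bounded, so $\|\mathcal W\|_{p/2}\le M^\epsilon\Xi$ for fixed $p$ and $\epsilon$. The moment form of the Efron-Stein inequality~\cite{BBLM} states that $\|\Psi_\zeta-\E\Psi_\zeta\|_p\le C(p\|\mathcal W\|_{p/2})^{1/2}$ for $p\ge2$. This proves (\ref{transfer}).

We apply (\ref{transfer}) twice. First take $\zeta=2\lambda$ and $\Xi=N$. By Lemma~\ref{crude},
\[
\Psi_{2\lambda}\prec N/M+\sqrt N\le2M^{1+\delta}.
\]
The function $\Psi_\zeta$ is nonnegative and convex in $\zeta$, so $\av U\le\rho_\lambda(U)\le\Psi_{2\lambda}/\lambda$. Equation (\ref{Q2}) then gives $\Xi_\lambda\prec M^{3/2+\delta}$.

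Now take $\zeta=\lambda$. We have $\E^{\rm Gauss}\Psi_\lambda\le CB\log M$, by Proposition~\ref{gauss} if $L\ge2RW$ and by Lemma~\ref{crude} otherwise. Hence
\[
\Psi_\lambda\prec B+M^{1/2+\delta}+M^{3/4+\delta/2}\le3B .
\]
The remaining claims follow from the exponential Markov inequality.
\end{proof}

\subsection{Four-replica overlaps}

We now convert the bound on $U$ into a bound on $Q_4$. Let $w_i\le1$ be the largest of $M^{-1/2}$ and the seven numbers $|q_y|$ with $P_{x(i)y}>0$.

\begin{lemma}\label{spins}
Uniformly over sets $I$ of sites of bounded size, $\av{\sigma_I}^2\prec\av{\prod_{i\in I}w_i}$.
\end{lemma}

\begin{proof}
Let $\av\cdot_I$ be the Gibbs average of the system with the sites of $I$ deleted. For $i\in I$, define functions $f_i^\pm$ of the remaining spins by
\[
f_i^++\sigma_if_i^-=\prod_{j\sim i,\ j\notin I}(1+t_{ij}\sigma_i\sigma_j).
\]
For $I'\subset I$, put $Y_{I'}=\av{\prod_{i\in I'}f_i^-\prod_{i\in I\setminus I'}f_i^+}_I$.

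Outside an event of probability $O(M^{-D})$, for any $D$, we have $\sum_jK_{ij}^2\le5$ for all $i\in I$, and $\frac12\le\prod_{e\subset I}(1+t_es_e)\le2$. Since $f_i^+=\cosh(\sum_jK_{ij}\sigma_j)/\prod_j\cosh K_{ij}$, we also have $f_i^+\ge e^{-5/2}$ there. Summing over the spins of $I$ gives two consequences:
\begin{equation}
|\av{\sigma_I}|\le C\sum_{\mathcal G}|Y_{I\setminus\partial\mathcal G}|\prod_{e\in\mathcal G}|t_e|,\qquad
\av F_I\le CY_\emptyset^2\av F .
\label{two}
\end{equation}
Here $\mathcal G$ runs over sets of bonds inside $I$, and $\partial\mathcal G$ is its set of sites of odd degree. The function $F\ge0$ is any two-replica function of the spins outside $I$.

Condition on the bonds not touching $I$. Then $Y_{I'}$ is a multilinear polynomial in the independent symmetric variables $t_{ij}$, which satisfy $\|t_{ij}\|_p\le C_p\|t_{ij}\|_2$. Hypercontractivity for such variables~\cite{OD} states that $\|Y_{I'}(t)\|_p\le\|Y_{I'}(\Lambda t)\|_2$, with $\Lambda=C_p\sqrt{p-1}$. With $t$ replaced by $\Lambda t$ and $a=\Lambda^2\theta/z$, the average over these bonds is
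\[
\E f_i^\pm(\sigma^1)f_i^\pm(\sigma^2)=\frac12\Big[\prod_j(1+a\sigma_j^1\sigma_j^2)\pm\prod_j(1-a\sigma_j^1\sigma_j^2)\Big].
\]
For the upper sign this is $O(1)$. For the lower sign it is $O(\tilde w_i)$, where $\tilde w_i=z^{-1}|\sum_{j\sim i,\,j\notin I}\sigma_j^1\sigma_j^2|\le Cw_i$. Since $p$ is arbitrary, $Y_\emptyset\prec1$ and $Y_{I'}^2\prec\av{\prod_{i\in I'}\tilde w_i}_I$.

The second part of Eq.~(\ref{two}) now gives $Y_{I'}^2\prec\av{\prod_{i\in I'}w_i}$. Finally, $\prod_{e\in\mathcal G}t_e^2\prec M^{-|\mathcal G|}\le\prod_{i\in\partial\mathcal G}w_i$. Insert both bounds in the first part of Eq.~(\ref{two}).
\end{proof}

\begin{proposition}\label{four}
$Q_4\prec B$, $Q_6\prec B$, and $Q_2\prec M^{3/2+\delta}$.
\end{proposition}

\begin{proof}
The last bound follows from Eq.~(\ref{Q2}) and Proposition~\ref{general}. For even $p$, let $I$ be the set of sites that occur an odd number of times in the bonds $e_1,\dots,e_p$. Lemma~\ref{spins} and Jensen's inequality give
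\[
\av{Q_6^p}\le\av{Q_4^p}=z^{-p}\sum_{e_1,\dots,e_p}\av{\sigma_I}^4\prec\Big\langle z^{-p}\sum_{e_1,\dots,e_p}\prod_{i\in I}w_i^2\Big\rangle .
\]
At fixed $w$, the last sum is the $p$th moment of $\frac12\varsigma\cdot\mathsf D\varsigma$. Here the $\varsigma_i$ are independent signs with means $y_i=w_i^2$, and $\mathsf D$ is the adjacency matrix divided by $z$. This matrix has zero diagonal, norm one, and Hilbert-Schmidt norm $\sqrt{N/z}$.

Expand the quadratic form about $y$. Hoeffding's inequality for the linear part and the Hanson-Wright inequality~\cite{RV} for the quadratic part bound its $L^p$ norm by $C_p(|y|^2+|y|+\sqrt{N/z})$. Since $|y|^2\le7U+N/M^2$, Proposition~\ref{general} gives $\av{Q_4^p}\prec B^p$. As $p$ is arbitrary, Markov's inequality completes the proof.
\end{proof}

\subsection{Global comparison of all bond distributions}

\begin{theorem}\label{main}
Fix two admissible laws, an integer $r\ge1$, and numbers $0\le\delta<1/20$, $0<\kappa<3(1/20-\delta)$, and $D>0$. Let $\E$ and $\E'$ be the averages for the two laws at the same $\theta$. There is $W_0$ such that, for all $W\ge W_0$, all $L\le W^{2+\delta}$, all $0<\theta\le1+W^{-8/5}$, and every function $F\ge0$ of $r$ replicas,
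\[
|\E'F-\E F|\le W^{-\kappa}\,\E F+W^{-D}\max F .
\]
\end{theorem}

\begin{proof}
It suffices to compare each law with the Gaussian, using slightly larger $\kappa$ and $D$. Let $\E$ now denote the average for the mixture with parameter $u$. A subscript or superscript $e$ on an average means that the bond $e$ is removed. For any function $F$ of $r$ replicas,
\[
\av F=\frac{\av{F\prod_{a\le r}(1+t_es_e^a)}_e}{(1+t_e\av{s_e}_e)^r}.
\]
Expand in $t_e$, and represent each power of $\av{s_e}_e$ by new replicas. The coefficient of $t_e^k$ is $\av{FD_k}_e$, where $D_k$ is a linear combination of the $s_e^{\mathcal A}$ with $|\mathcal A|=k$ \emph{exactly}. Its coefficients depend only on $r$ and $k$. The remainder of order $k$ is at most $C|t_e|^ke^{C|K_e|}\av{|F|}_e$.

By Eq.~(\ref{mom}), it follows that
\begin{equation}
\E^e|F|=[1+O(1/z)]\,\E|F|,\qquad \E^eF=\E F-a_2\E FD_2+O(z^{-2}\E|F|).
\label{restore}
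\end{equation}
The two laws have the same $a_2$. Let $\delta a_k=O(z^{-k/2})$ be the difference of their $k$th moments. For $F\ge0$,
\[
\frac{d}{du}\E F=\sum_e\big[\delta a_4\,\E^eFD_4+\delta a_6\,\E^eFD_6+O(z^{-4}\E F)\big].
\]
Restore the bond $e$ by applying Eq.~(\ref{restore}) to $FD_4$ and $FD_6$. The correction to the first term contains products $s_e^{\mathcal A}s_e^{\mathcal A'}$ with $|\mathcal A|=4$ and $|\mathcal A'|=2$. Each such product involves two, four, or six replicas, and never none. All bonds now appear under the same measure and with the same coefficients. Summing over $e$ before taking absolute values gives
\[
\Big|\frac{d}{du}\E F\Big|\le C\,\E FY,\qquad
Y=\frac1z\sum_{|\mathcal A|=4}|Q_{\mathcal A}|+\frac1{z^2}\sum_{|\mathcal A|=2,6}|Q_{\mathcal A}|+\frac N{z^3},
\]
where $\mathcal A\subset\{1,\dots,r+6\}$.

By Proposition~\ref{four}, $Y\prec B/M=W^{-3(1/20-\delta)}$. Also $Y\le CN$ always. Thus, for any $\epsilon,D'>0$ and large $W$,
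\[
\Big|\frac{d}{du}\E F\Big|\le W^{-3(1/20-\delta)+\epsilon}\,\E F+W^{-D'}\max F .
\]
Gr\"onwall's inequality on $0\le u\le1$ proves the theorem.
\end{proof}

\begin{corollary}\label{cor}
In the range of Theorem~\ref{main}, the two disorder-averaged laws of $(\sigma^1,\dots,\sigma^r)$ differ by $O(W^{-\kappa})$ in total variation. Moreover, uniformly in ${\bf k}$, the ratios
\[
\frac{\chi'({\bf k})}{\chi({\bf k})},\qquad \frac{3-2g'}{3-2g},\qquad
\frac{1+4\sin^2(\pi/L)\,\xi_L'^2}{1+4\sin^2(\pi/L)\,\xi_L^2}
\]
are all $1+O(W^{-\kappa})$. In particular, $g'-g\to0$ wherever $g$ is bounded, and $(\xi_L'-\xi_L)/L\to0$ wherever $\xi_L/L$ is bounded.
\end{corollary}

\begin{proof}
For the first claim, take $F$ to be an indicator function. For the others, we need only check that the additive error in the theorem is negligible. We have $\E\bar q^2\ge1/N$ and $\E\bar q^4\ge1/N^2$. By Eq.~(\ref{restore}), removing the $z$ bonds at one site changes $\chi({\bf k})$ by a bounded factor. At that site $\sigma_i^1\sigma_i^2$ is then an independent fair sign, so $\chi({\bf k})\ge c/N$. All these observables are polynomially bounded, so a large $D$ suffices.
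\end{proof}

The curves of $g$ against $\xi_L/L$ for different laws therefore coincide in any bounded region as $W\to\infty$. This is the analog, for large range, of the data collapse in Ref.~\cite{KKY}. The two-size estimates $2-\log_2[\chi_{\rm SG}(2L)/\chi_{\rm SG}(L)]$ of $\eta$ agree to $O(W^{-\kappa})$ whenever $2L\le W^{2+\delta}$.

Corollary~\ref{cor} also transfers any FSS form. Suppose that, for one law and on some subset of the range (\ref{range}), as $W\to\infty$,
\[
g=\widetilde G(y)+o(1),\qquad \xi_L/L=\widetilde X(y)+o(1),\qquad
\chi_{\rm SG}=D_WL^{2-\eta}[\widetilde C(y)+o(1)],
\]
where $y=A_WL^{1/\nu}(\theta-\theta_{{\rm c},W})$ and the three functions are bounded on that subset. Then the same formulas hold for every admissible law. They hold with the same $\nu$, $\eta$, and scaling functions, and even with the same $A_W$, $D_W$, and $\theta_{{\rm c},W}$. The subset may be taken to have $W^{2+\delta/2}\le L\le W^{2+\delta}$, where every size is far beyond the Ginzburg length.

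\section{Summary and conclusions}
\label{summary}

For a three-dimensional Ising spin glass of large finite range, we have proved that the bond distribution enters the finite-size observables only through the temperature variable $\theta$, up to an error that vanishes as a power of the range. The statement covers all admissible distributions and all observables of a fixed number of replicas. It holds on both sides of $\theta=1$ and for sizes larger than the Ginzburg length by a power of $W$. In this regime, universality with respect to the bonds needs no numerical extrapolation and no assumption about corrections to scaling.

Several questions remain. We have not shown that a transition exists in infinite volume or that the scaling functions converge, and the location of $\theta_{\rm c}$ inside our window rests on the Ginzburg argument. The exponent $1/20$ comes from the crude estimate behind Eq.~(\ref{alpha}) and is unlikely to be optimal. Universality as $L\to\infty$ at fixed range, including the nearest-neighbor case, is still unproved.

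\end{document}
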